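\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Fl}{{\mathcal F}l}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\begin{document}

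\title[Laumon's sheaf and chains of lattices]{Laumon's sheaf and the
Whittaker function via chains of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Laumon attached a complex of sheaves to each rank $n$ local system on a
curve over a finite field. Frenkel, Gaitsgory, Kazhdan and Vilonen proved
that its trace of Frobenius is the function on $GL_n(\A)$ constructed by
Shalika and Piatetski-Shapiro. We give a short, self-contained proof of
this theorem.

Earlier proofs break Laumon's sheaf into intersection cohomology sheaves
on the affine Grassmannian. We write its trace as a weighted count of
chains of subsheaves, and sum over one step of the chain at a time. Each
step is the sum of a character over a finite vector space. The $n$ steps
together give the tableau formula for a Schur polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
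Fix a smooth projective geometrically connected curve $X$ over $\Fq$, with
canonical bundle $\Omega$. Let $E$ be an $\ell$--adic local system of rank
$n$ on $X$, and $\sigma$ the corresponding Galois representation. Write
$M'_n$ for the set of rank $n$ bundles $L$ equipped with a non-zero map
$s:\Omega^{n-1}\to L$, up to isomorphism.

One can produce a function on $M'_n$ from $E$ in two ways. Shalika
\cite{Sha} and Piatetski-Shapiro \cite{PS} sum translates of the Whittaker
function of $\sigma$, and obtain a function $f'_\sigma$. Laumon
\cite{La1,La2}, extending the work of Drinfeld \cite{Dr} in rank two,
constructs a complex of sheaves, whose trace of Frobenius is a function
$S'_E$. Laumon conjectured that the two constructions agree, and the
equality
$$S'_E=f'_\sigma$$
is the main theorem of Frenkel, Gaitsgory, Kazhdan and Vilonen
\cite[Theorem 3.1]{FGKV}. Our purpose is to give a simpler proof of it.

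\subsection{}
Laumon's construction starts from a perverse sheaf $\LL_E$ on the stack of
torsion sheaves, and the problem is to sum its trace function $L_E$
against an additive character. The proof in \cite{FGKV} uses Laumon's
decomposition of $\LL_E$ at a point of $X$ into intersection cohomology
sheaves, which rests on the Springer correspondence. The summands are
moved to the affine Grassmannian. The theorem of Lusztig and Kato
\cite{Lu2,Ka} identifies their traces under the Satake isomorphism, and the
character sum of each is then deduced from the Casselman--Shalika formula
\cite{Shi,CS}.

These character sums were later computed geometrically, by Ng\^o \cite{Ng}
for $GL_n$ and in \cite{FGV1,NP} for all split reductive groups. Ng\^o's
argument, the most elementary of the three, uses the decomposition theorem
and the multiplicities in the Springer sheaf. To pass from any of them to
$\LL_E$ one still needs Laumon's decomposition; see \cite{FGV2,Ly} for the
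resulting statements about sheaves. Heinloth \cite[Sect.~5]{He} avoids the
affine Grassmannian in a ramified setting, but his inductive argument
determines the trace only on a subset.

\subsection{}
We do not decompose $\LL_E$ into irreducible pieces. Let
$z_1,\dots,z_n$ be the eigenvalues of Frobenius on $E$ at a closed point
$x$. The proof has two steps.

First, for a torsion sheaf $T$ supported at $x$,
$$L_E(T)=\sum_{0=T_0\subset T_1\subset\dots\subset T_n=T}\ \prod_{i=1}^n
z_i^{\len(T_i/T_{i-1})},$$
where $\len$ denotes length. So convolution with $L_E$ is a product
$B_{z_n}\cdots B_{z_1}$, where $B_t$ sums a function of a lattice over
\emph{all} sublattices, with weight $t$ raised to the colength.

Second, the sublattices whose Hermite normal form has a given diagonal are
parametrized by a vector space, on which the Whittaker character is
additive. Summing it shows that $B_t$ adds a horizontal strip to a Young
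diagram. After $n$ steps we have a sum over semistandard tableaux, that is,
a Schur polynomial. This is the value of the Whittaker function.

Beyond the general formalism of $\ell$--adic sheaves, the only geometric
input is a dimension count, which we include. We make no use of the
Springer correspondence, the decomposition theorem, sheaves on the affine
Grassmannian, the Satake isomorphism or the Lusztig--Kato theorem. We also
include Shintani's short computation of the Whittaker function, so that no
form of the Casselman--Shalika formula is assumed. The local theorem for
reductive groups \cite[Theorem 5.2]{FGKV}, through which the original proof
passes, is neither used nor reproved.

\subsection{}
The closest earlier argument is that of Ng\^o \cite{Ng}. He uses Hermite
forms, sorts chains of lattices by their Iwasawa types, and discards the
unwanted types by means of the additive character. His chains have steps
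of length one. They lead to standard tableaux, which count multiplicities
of intersection cohomology sheaves. Our chains have $n$ steps of arbitrary
length, so they can carry the eigenvalues $z_i$ and give the answer
directly.

The formula for $L_E(T)$ is known in substance. It can be obtained by
combining Laumon's expression of $L_E$ through Kostka--Foulkes polynomials
\cite{La1} with the count of partial flags fixed by a unipotent matrix
\cite{HS}; see \cite[Sect.~1.4]{Ki}, and \cite{Ze} for an application of
that count to Speh representations. We prove it directly, using the small
maps of Lusztig \cite{Lu1} and Laumon \cite{La1} and the comparison of
complete and partial flags of Borho and MacPherson \cite{BM}.

The operator $B_t$ is Tamagawa's Hecke series \cite{Ta}. Its archimedean
counterpart is the Baxter operator of \cite{GLO}, whose analogy with
horizontal strips is pointed out in \cite{Lam}. A related proof of
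Shintani's formula, by induction on the rank, is given in
\cite[Sect.~5]{CC}.

\subsection{}
Sects.~2 and 3 recall the two constructions and state the theorem. In
Sect.~4 we prove the formula for $L_E$. In Sect.~5 we use it to reduce the
theorem to an identity for chains of lattices, which is proved in Sect.~6.

\subsection{}\label{conv}
Sheaves have coefficients in $\Ql$, with $\ell$ prime to $q$. Direct images
are derived, Frobenius is geometric, and traces on graded spaces are
alternating sums. We use base change, Grothendieck's trace formula, and
the following standard properties of the intermediate extension
\cite{BBD}. They are local in the smooth topology, so they hold for stacks.

\begin{itemize}
\item[(a)] Intermediate extension commutes with finite direct images, with
tensoring by a local system, and with taking invariants of a finite group.

\item[(b)] (Small maps.) Let $p:{\mathcal Z}\to\Y$ be proper and
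representable, with ${\mathcal Z}$ smooth of pure dimension $0$. Suppose
that $p$ is an isomorphism over an open substack ${\mathcal U}$, whose
complement is a finite union of locally closed substacks ${\mathcal V}$
with $\dim{\mathcal V}+2\dim p^{-1}(v)<0$ for all geometric points $v$ of
${\mathcal V}$. Then $p_*\Ql$ is the intermediate extension of the constant
sheaf on ${\mathcal U}$.
\end{itemize}

\section{The Whittaker function and the function $f'_\sigma$}

\subsection{Notation}
Let $F$ be the function field of $X$ and $\A$ its ring of adeles. At a
closed point $x$ we have the local field $\K_x$, with ring of integers
$\OO_x=k_x[[\pi_x]]$ and residue field $k_x$ of order $q_x$. Put
$\OO=\prod_x\OO_x$. List the eigenvalues of $\sigma(\on{Fr}_x)$, in any
order, as $z_x=(z_{x,1},\dots,z_{x,n})$.

As in \cite{FGKV}, we twist $GL_n$ by
$J^0=\OO_X\oplus\Omega\oplus\dots\oplus\Omega^{n-1}$. For $R=F$, $\A$,
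$\OO$, $\K_x$ or $\OO_x$, let $G(R)$ be the group of invertible matrices
$(g_{ij})_{1\le i,j\le n}$ with $g_{ij}\in\Omega_R^{j-i}$. It acts on the
right on the module $J^0_R$ of row vectors. Let $N\subset G$ be the upper
unitriangular subgroup, and $P_1\subset G$ the subgroup with last row
$(0,\dots,0,1)$. Choose a non-trivial character $\psi:\Fq\to\Ql^\times$ and
set
$$\Psi_x(u)=\psi\Big(\sum_{i=1}^{n-1}\on{Tr}_{k_x/\Fq}\on{Res}_x
u_{i,i+1}\Big),\qquad u\in N(\K_x).$$
The character $\Psi=\prod_x\Psi_x$ of $N(\A)$ is trivial on $N(F)$ and on
$N(\OO)$.

\subsection{Schur polynomials}
For $\la\in\Z^n$ put $|\la|=\sum\la_i$ and $n(\la)=\sum(i-1)\la_i$. We call
$\la$ dominant if $\la_1\ge\dots\ge\la_n$, and a partition if in addition
$\la_n\ge0$. For partitions, $\mu\prec\la$ means
$$\la_1\ge\mu_1\ge\la_2\ge\mu_2\ge\dots\ge\la_n\ge\mu_n,$$
that is, $\la/\mu$ is a horizontal strip.

For dominant $\la$, let $\ch_\la(z)$ be the irreducible character of $GL_n$
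with highest weight $\la$, evaluated at $\on{diag}(z_1,\dots,z_n)$. For
other $\la$ put $\ch_\la=0$. Let $e_i$ be the $i$th elementary symmetric
polynomial, and $\ep_I\in\{0,1\}^n$ the indicator vector of a subset $I$
of $\{1,\dots,n\}$. We need Pieri's rule and the tableau formula
\cite[I.5]{Mac}:
\begin{align}
e_i(z)\ch_\mu(z)&=\sum_{|I|=i}\ch_{\mu+\ep_I}(z)
&&(\mu\text{ dominant}),\label{pieri}\\
\ch_\la(z)&=\sum_{0=\la^0\prec\la^1\prec\dots\prec\la^n=\la}\
\prod_{i=1}^n z_i^{|\la^i|-|\la^{i-1}|}
&&(\la\text{ a partition}).\label{tableau}
\end{align}

\subsection{Local Whittaker functions}\label{locwh}
Fix $x$, write $\pi=\pi_x$, and trivialize $\Omega$ at $x$ by $d\pi$. Then
$G(\K_x)=GL_n(\K_x)$. Put $K=GL_n(\OO_x)$ and
$\pi^\la=\on{diag}(\pi^{\la_1},\dots,\pi^{\la_n})$. Let $\W_x$ be the space
of functions $f:G(\K_x)\to\Ql$ with $f(ugk)=\Psi_x(u)f(g)$ for
$u\in N(\K_x)$ and $k\in K$.

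The group $G(\K_x)$ is the disjoint union of the sets $N(\K_x)\pi^\la K$,
and $\Psi_x$ is trivial on $N(\K_x)\cap\pi^\la K\pi^{-\la}$ exactly when
$\la$ is dominant. Hence $f\in\W_x$ is determined by the numbers
$$f[\la]=q_x^{-n(\la)}f(\pi^\la),$$
which are arbitrary for dominant $\la$ and zero otherwise. The Hecke
operators are given by $(T^if)(g)=\sum_h f(gh)$, where $h$ runs over
$K\pi^{\omega_i}K/K$ and $\omega_i=\ep_{\{1,\dots,i\}}$.

\begin{lem}[Shintani \cite{Shi}]\label{shintani}
For $z\in(\Ql^\times)^n$ there is a unique $W_z\in\W_x$ with $W_z(1)=1$ and
$$T^iW_z=q_x^{i(n-1)-i(i-1)/2}\,e_i(z)\,W_z,\qquad i=1,\dots,n.$$
It is given by $W_z[\la]=\ch_\la(z)$.
\end{lem}

\begin{proof}
The set $K\pi^{\omega_i}K/K$ is a Grassmannian over $k_x$, with Schubert
cells $N(\OO_x)\pi^{\ep_I}K/K$ for $|I|=i$. The cell of $I$ has dimension
$$\#\{a<b:\ a\in I,\ b\notin I\}=i(n-1)-i(i-1)/2-n(\ep_I).$$
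For dominant $\mu$ we have $\pi^\mu N(\OO_x)\pi^{-\mu}\subset N(\OO_x)$.
So the Hecke equations for $f\in\W_x$ say that
$$\sum_{|I|=i}f[\mu+\ep_I]=e_i(z)f[\mu]\qquad(\mu\text{ dominant}).$$
By \eqref{pieri}, $f[\la]=\ch_\la(z)$ is a solution. If a partition $\la$
has exactly $i>0$ non-zero parts, the equation for $\mu=\la-\omega_i$
expresses $f[\la]$ through values at lexicographically smaller partitions.
Thus $f[0]$ determines $f$ on partitions, and the equation with $i=n$
determines the remaining values.
\end{proof}

\begin{rem}
Our normalization $W_z(\pi^\la)=q_x^{n(\la)}\ch_\la(z)$ is the formula of
\cite[Theorem 2.1(2)]{FGKV}, for which the main theorem is proved there.
The eigenvalues printed in part (1) of that theorem lack the factor
$q_x^{i(n-1)}$. Taking them literally would replace $z$ by $q_x^{1-n}z$,
and would multiply $f'_\sigma$ below by $q^{(1-n)(\deg L-\deg J^0)}$.\qed
\end{rem}

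\subsection{The function $f'_\sigma$ and vector bundles}\label{dict}
Put $W_\sigma(g)=\prod_xW_{z_x}(g_x)$ for $g\in G(\A)$. The function of
Shalika and Piatetski-Shapiro is
\begin{equation}\label{fsigma}
f'_\sigma(g)=\sum_{\gamma\in N(F)\backslash P_1(F)}W_\sigma(\gamma g).
\end{equation}
The index set is often written as $N_{n-1}(F)\backslash GL_{n-1}(F)$. Only
finitely many terms are non-zero, as will also follow from Sect.~5.

Let $V=J^0_F$. For $g\in G(\A)$, let $L_g$ be the bundle with generic fiber
$V$ whose completed stalk at $x$ is the lattice
$$\La(g_x)=J^0_{\OO_x}\,g_x^{-1}.$$
In particular, we regard functions on $G(\K_x)/K$ as functions of a
lattice. The inclusion of the last summand $\Omega^{n-1}_F\subset V$
defines a regular map $s:\Omega^{n-1}\to L_g$ if and only if the last row
of every $g_x$ is integral. Any pair $(L,s)$ has this form, as one sees by
choosing a generic trivialization of $L$ that extends $s$. The choice is
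unique up to $P_1(F)$. So $M'_n$ is the set of classes in
$P_1(F)\backslash G(\A)/G(\OO)$ with integral last row, and $f'_\sigma$
restricts to a function on $M'_n$.

\section{Laumon's construction}

\subsection{The sheaf $\LL_E$}
Let $\CC_m$ be the stack of torsion sheaves of degree $m$ on $X$. It is
smooth of dimension $0$. The morphism $\dv:\CC_m\to X^{(m)}$ to the
symmetric power sends $T$ to $\sum_x\len(T_x)\,x$. In any stack over
$X^{(m)}$, we call the preimage of the multiplicity-free divisors the
\emph{regular locus}.

Let $E^{(m)}$ be the sheaf of $S_m$--invariants in the direct image of
$E^{\boxtimes m}$ under $X^m\to X^{(m)}$. Then $\dv^*E^{(m)}$ is a local
system on the regular locus of $\CC_m$. Its intermediate extension is, by
definition, the restriction of $\LL_E$ to $\CC_m$. No shift occurs, because
$\dim\CC_m=0$. (In \cite{FGKV} this sheaf is restricted to the open
substack of torsion sheaves locally generated by $n$ elements, which
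contains all the quotients $L/J$ below.)

\subsection{The complex ${\mathcal S}'_E$}
Let $\wt{\mathcal Q}$ be the stack classifying an inclusion $J\subset L$ of
rank $n$ bundles, a flag of subbundles
$J=J_0\supset J_1\supset\dots\supset J_n=0$, and isomorphisms
$s_i:\Omega^i\simeq J_i/J_{i+1}$ for $0\le i<n$. In families, $L/J$ is
required to be flat over the base.

There are three morphisms out of $\wt{\mathcal Q}$. The morphism $\alpha$
sends a point to the torsion sheaf $L/J$. The morphism $\beta$, with values
in ${\mathbb G}_a$, adds the classes in $H^1(X,\Omega)=\Fq$ of the
extensions
\begin{equation}\label{ext}
0\to\Omega^i\to J_{i-1}/J_{i+1}\to\Omega^{i-1}\to0,\qquad i=1,\dots,n-1.
\end{equation}
The morphism $\wt\nu$, to the stack of pairs $(L,s)$, retains
$(L,s_{n-1})$. It is representable, and it is of finite type because the
degrees of the $J_i$ are fixed. Laumon's complex is
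$${\mathcal S}'_E=\wt\nu_!(\alpha^*\LL_E\otimes\beta^*{\mathcal I}_\psi),$$
where ${\mathcal I}_\psi$ is the Artin--Schreier sheaf. By the trace
formula, its trace function is the finite sum
\begin{equation}\label{trace}
S'_E(L,s)=\sum_{\substack{(J\subset L,\,(J_i),\,(s_i))\\ s_{n-1}=s}}
\psi(\beta)\,L_E(L/J).
\end{equation}
The sign convention for extension classes does not affect this sum, since
replacing $s_i$ by $(-1)^{n-1-i}s_i$ changes $\beta$ to $-\beta$.

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem 3.1]{FGKV}}]\label{main}
For every local system $E$ of rank $n$ on $X$, we have $S'_E=f'_\sigma$ on
$M'_n$.
\end{thm}

No assumption is made on the genus of $X$, on $q$, or on the irreducibility
of $E$. The proof takes up the rest of the paper.

\section{The trace of Frobenius on Laumon's sheaf}

\subsection{A count of chains}
For a divisor $D=\sum m_x\,x$ on $X$, put $\chi_i(D)=\prod_xz_{x,i}^{m_x}$.

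\begin{prop}\label{chains}
For every torsion sheaf $T$ on $X$,
$$L_E(T)=\sum_{0=T_0\subset T_1\subset\dots\subset T_n=T}\ \prod_{i=1}^n
\chi_i\big(\dv(T_i/T_{i-1})\big).$$
The sum is over chains of coherent subsheaves, with repetitions allowed.
\end{prop}

The idea is that the stalk of $\LL_E$ at $T$ involves only the restriction
of $E$ to the support of $T$. There $E$ is an iterated extension of sheaves
of rank one, even when it is irreducible on $X$.

\subsection{Stacks of chains}
Fix $m$. Let $d=(d_1,\dots,d_k)$ be a sequence of non-negative integers
with sum $m$, and put
$$X^{(d)}=\prod_iX^{(d_i)},\qquad S_d=\prod_iS_{d_i},\qquad
\Y_d=\CC_m\times_{X^{(m)}}X^{(d)}.$$
Let $\Fl_d$ be the stack of chains $0=T_0\subset\dots\subset T_k$ of
torsion sheaves with $\deg(T_i/T_{i-1})=d_i$. Recording $T_k$ and the
divisors of the quotients gives a proper representable morphism
$p_d:\Fl_d\to\Y_d$. It is an isomorphism over the regular locus.

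The next lemma is the usual smallness statement; compare \cite{Lu1} and
\cite[Theorem 3.3.1]{La1}.

\begin{lem}\label{small}
The complex $A_d=p_{d*}\Ql$ is the intermediate extension of the constant
sheaf on the regular locus of $\Y_d$.
\end{lem}

\begin{proof}
For two torsion sheaves, $\on{Hom}$ and $\on{Ext}^1$ have the same
dimension and $\on{Ext}^2$ vanishes. Hence $\Fl_d$ is an iterated vector
bundle stack of rank $0$ over $\prod\CC_{d_i}$, and so is smooth of
dimension $0$.

Over an algebraically closed field, let $T$ be supported at $r$ points,
with Jordan types $\tau^1,\dots,\tau^r$ (partitions with any number of
parts). Put $b=\sum_jn(\tau^j)$. Since
$\sum_{i,j}\min(\tau_i,\tau_j)=|\tau|+2n(\tau)$ for a partition $\tau$, we
have $\dim\on{Aut}T=m+2b$. So the sheaves with these Jordan types form a
stratum of dimension $r-m-2b$.

The variety of composition series of $T$ has dimension at most $b$. Indeed,
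at a point of type $\tau$, a simple subsheaf whose quotient has type
$\tau-\ep_{\{i\}}$ lies in the socle of the first $i$ cyclic summands. Such
subsheaves form a family of dimension at most
$i-1=n(\tau)-n(\tau-\ep_{\{i\}})$, and the bound follows by induction on
$m$. Every chain can be refined to a composition series, so the fibers of
$p_d$ above $T$ also have dimension at most $b$.

Now $\Y_d$ is finite over $\CC_m$, and $(r-m-2b)+2b=r-m<0$ outside the
regular locus. Apply property (b) of Sect.~\ref{conv}.
\end{proof}

For $d=(1,\dots,1)$ write simply $\Y$ and $A$. The group $S_m$ acts on $\Y$
through $X^m$, and $A$ is $S_m$--equivariant by Lemma~\ref{small}. The
projections $c:\Y\to\CC_m$ and $c_d:\Y\to\Y_d$ are finite. Over the regular
locus they are torsors under $S_m$ and $S_d$. It follows that
\begin{equation}\label{inv}
\LL_E|_{\CC_m}\simeq\big(c_*(A\otimes E^{\boxtimes m})\big)^{S_m},\qquad
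A_d\simeq(c_{d*}A)^{S_d},
\end{equation}
where $E^{\boxtimes m}$ is pulled back from $X^m$. Indeed, both
isomorphisms are clear on the regular locus, and all four complexes are
intermediate extensions from it, by Lemma~\ref{small} and property (a).

\subsection{Proof of Proposition \ref{chains}}
Let $m=\deg T$. Let $y=(y_1,\dots,y_m)$ run over the finitely many
geometric points of $X^m$ with $\sum y_j=\dv T$, and let $H_y$ be the stalk
cohomology of $A$ at $(T,y)$. By \eqref{inv}, the stalk cohomology of
$\LL_E$ at $T$ is
\begin{equation}\label{stalk}
\Big(\bigoplus_yH_y\otimes E_{y_1}\otimes\dots\otimes E_{y_m}\Big)^{S_m}.
\end{equation}
This space and its Frobenius action depend only on the restriction of $E$
to the finite set $\on{supp}T$. Triangularize $\sigma(\on{Fr}_x)$ for each
$x\in\on{supp}T$. We obtain a filtration of that restriction with rank one
quotients $E_1,\dots,E_n$, where $\on{Fr}_x$ acts on $E_i$ by $z_{x,i}$.
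The induced tensor product filtration on the direct sum in \eqref{stalk} is
stable under $S_m$ and Frobenius, and taking $S_m$--invariants is exact.
So the trace is unchanged if we replace $E$ by $E_1\oplus\dots\oplus E_n$
in \eqref{stalk}.

Now expand the tensor product. The terms are indexed by words of length $m$
in the letters $1,\dots,n$, and $S_m$ permutes the words. Each orbit
contains exactly one word $1^{d_1}\cdots n^{d_n}$, whose stabilizer is
$S_d$. So \eqref{stalk} becomes
$$\bigoplus_{d_1+\dots+d_n=m}\Big(\bigoplus_yH_y\otimes
\big(E_1^{\boxtimes d_1}\boxtimes\dots\boxtimes
E_n^{\boxtimes d_n}\big)_y\Big)^{S_d}.$$
Let $\DD=(D_1,\dots,D_n)$ be the image of $y$ in $X^{(d)}$. Permutations
act trivially on a tensor power of a line. Therefore the second tensor
factor is identified, compatibly with $S_d$ and Frobenius, with the line
$$E_\DD=\bigotimes_{i=1}^n\ \bigotimes_{\bar x}\,
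(E_i)_{\bar x}^{\otimes\on{mult}_{\bar x}D_i},$$
which depends only on $\DD$. Here $\bar x$ runs over the geometric points
of $\on{supp}T$. Group the $y$ according to $\DD$ and apply the second
isomorphism in \eqref{inv}. The result is
$$\bigoplus_\DD H^*\big(p_d^{-1}(T,\DD),\Ql\big)\otimes E_\DD,$$
where $\DD$ runs over the $n$--tuples of effective divisors over
$\overline{\mathbb F}_q$ with sum $\dv T$, and $d_i=\deg D_i$.

Frobenius permutes these summands, so only the $\DD$ defined over $\Fq$
contribute to the trace. For such $\DD$, Frobenius acts on $E_\DD$ by
$\prod_i\chi_i(D_i)$, because it acts on
$\bigotimes_{\bar x\mapsto x}(E_i)_{\bar x}$ by $z_{x,i}$. Its trace on the
cohomology of the projective scheme $p_d^{-1}(T,\DD)$ is the number of
chains in $T$, defined over $\Fq$, with $\dv(T_i/T_{i-1})=D_i$ for all $i$.
Summing over $\DD$ proves the proposition.\qed

\section{Reduction to a local identity}

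\subsection{The identity}
Let $\phi_x\in\W_x$ be the function with $\phi_x[0]=1$ and $\phi_x[\la]=0$
for $\la\ne0$. Its value on the lattice $\La(u)$, $u\in N(\K_x)$, is
$\Psi_x(u)$, and it vanishes on all other lattices.

\begin{prop}\label{local}
Let $z\in(\Ql^\times)^n$, and let $g\in G(\K_x)$ have integral last row.
Then
\begin{equation}\label{locid}
\sum_{\La_0\subset\La_1\subset\dots\subset\La_n=\La(g)}\phi_x(\La_0)
\prod_{i=1}^nz_i^{\len(\La_i/\La_{i-1})}=W_z(g).
\end{equation}
\end{prop}

The sum is over chains of lattices. It is finite, since
$\phi_x(\La_0)\ne0$ forces $\len(\La(g)/\La_0)$ to be the valuation of
$\det g$. We prove the proposition in Sect.~6.

\subsection{Proof of Theorem \ref{main}}
We unfold the sum \eqref{trace}, much as in \cite[Sect.~4.1]{FGKV}. Write
the given point of $M'_n$ as $(L_g,s)$, where $g\in G(\A)$ has integral
last row. Put $V_i=\bigoplus_{j=i}^{n-1}\Omega_F^j\subset V$.

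At the generic point of $X$, a term of \eqref{trace} gives a complete flag
in $V$, together with identifications of its quotients with the
$\Omega^i_F$, the last of which is $s$. The group $P_1(F)$ acts
transitively on such data, and the stabilizer of the standard datum $(V_i)$
is $N(F)$. So the terms fall into classes indexed by
$\gamma\in N(F)\backslash P_1(F)$. By \eqref{fsigma}, it suffices to show
that the class of $\gamma$ contributes $W_\sigma(\gamma g)$.

Right multiplication by $\gamma^{-1}$ makes the generic datum standard and
takes $L_g$ to $L_{\gamma g}$. The terms in the class of $\gamma$ then
correspond to the subsheaves $J\subset L_{\gamma g}$ such that, for all
$i$,
$$(J\cap V_i)/(J\cap V_{i+1})=\Omega^i\quad\text{inside}\quad
V_i/V_{i+1}=\Omega^i_F.$$
By the Iwasawa decomposition, this condition says that $J=L_u$ for some
$u\in N(\A)$.

For $J=L_u$, the extension \eqref{ext} has the generic splitting
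$v\mapsto(v,0)$, and at $x$ it has the splitting
$v\mapsto(v,-v\,(u_x)_{i,i+1})$. Its class in
$H^1(X,\Omega)=\Omega_\A/(\Omega_F+\Omega_\OO)$ is their difference,
$u_{i,i+1}$. The isomorphism $H^1(X,\Omega)\simeq\Fq$ is the sum of
residues, so $\psi(\beta)=\Psi(u)=\prod_x\phi_x(J_x)$, where $J_x$ is the
completed stalk. Hence the class of $\gamma$ contributes
$$\sum_{J\subset L_{\gamma g}}L_E(L_{\gamma g}/J)\prod_x\phi_x(J_x).$$
Here $J$ may run over all subsheaves of rank $n$, because the product
vanishes unless $J$ has the form $L_u$.

By Proposition~\ref{chains}, this equals
$$\sum_{M_0\subset M_1\subset\dots\subset M_n=L_{\gamma g}}\ \prod_x
\Big(\phi_x(M_{0,x})\prod_{i=1}^n
z_{x,i}^{\len(M_{i,x}/M_{i-1,x})}\Big),$$
a sum over chains of subsheaves of rank $n$. Such a chain is the same as a
chain of lattices at each $x$, constant for almost all $x$. At the places
where $\gamma g_x\in G(\OO_x)$, only the constant chain contributes, and it
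contributes $1$. The sum is therefore the product over $x$ of the left hand
sides of \eqref{locid}, taken for $z_x$ and $\gamma g_x$.

The matrix $\gamma g_x$ has the same last row as $g_x$, so
Proposition~\ref{local} applies. The product is
$\prod_xW_{z_x}(\gamma g_x)=W_\sigma(\gamma g)$, as required.\qed

\begin{rem}
We have matched the sum \eqref{fsigma} term by term. So the argument also
proves the finer statement \cite[Proposition 3.2]{FGKV}.\qed
\end{rem}

\section{Proof of the local identity}

\subsection{Summation over sublattices}
We return to the notation of Sect.~\ref{locwh}. For
$g\in N(\K_x)\pi^\la K$, the following conditions are equivalent:
$\la_n\ge0$; the last row of $g$ is integral; the lattice
$\La(g)=\OO_x^ng^{-1}$ contains $(0,\dots,0,1)$. Let $\W_x^+\subset\W_x$
consist of the functions supported on such $g$. Thus $f\in\W_x^+$ means
that $f[\la]=0$ unless $\la$ is a partition.

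For $t\in\Ql^\times$ and $f\in\W_x^+$, define
$$(B_tf)(\La)=\sum_{\La'\subset\La}t^{\len(\La/\La')}f(\La').$$
The sum over the sublattices $\La'$ is finite, because $f(g)=0$ when
$\det g$ has negative valuation. The function $B_tf$ lies in $\W_x^+$:
the operator commutes with left translations, and $\La$ contains
$(0,\dots,0,1)$ whenever $\La'$ does.

\begin{lem}\label{strip}
For $f\in\W_x^+$ and every partition $\la$,
$$(B_tf)[\la]=\sum_{\mu\prec\la}t^{|\la|-|\mu|}f[\mu].$$
\end{lem}

\begin{proof}
Each sublattice of $\OO_x^n$ is $\OO_x^nh$ for a unique matrix $h$ in
Hermite normal form. This means that $h$ is upper triangular, that
$h_{jj}=\pi^{a_j}$ with $a_j\ge0$, and that for $i<j$ the entry $h_{ij}$
lies in the $k_x$--span of $1,\pi,\dots,\pi^{a_j-1}$. For fixed
$a=(a_1,\dots,a_n)$, the entries above the diagonal range over a
$k_x$--vector space of dimension $n(a)$. The corresponding sublattices of
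$\La(\pi^\la)$ are the $\La(\pi^\la h^{-1})$, and they have colength $|a|$.

Fix $a$ and put $\mu=\la-a$. The matrix $u=\pi^\mu h\pi^{-\la}$ lies in
$N(\K_x)$, and $\pi^\la h^{-1}=u^{-1}\pi^\mu$. Hence
$$f(\pi^\la h^{-1})=\Psi_x(u)^{-1}f(\pi^\mu),\qquad
u_{i,i+1}=\pi^{\mu_i-\la_{i+1}}h_{i,i+1}.$$
We may assume that $\mu$ is a partition, since otherwise $f(\pi^\mu)=0$.
As $h$ varies, the entries $u_{i,i+1}$ run independently over the spans of
the powers $\pi^k$ with
$$\mu_i-\la_{i+1}\le k<\mu_i-\mu_{i+1}.$$
So $\Psi_x(u)^{-1}$ is an additive character of our vector space, and it is
trivial exactly when none of these ranges contains $-1$. Since
$\mu_i-\mu_{i+1}\ge0$, this happens exactly when $\mu_i\ge\la_{i+1}$ for
all $i<n$. Together with $a_j\ge0$, that is the condition $\mu\prec\la$.

The sum of $f(\pi^\la h^{-1})$ over the $h$ with diagonal $\pi^a$ is
therefore $q_x^{n(a)}f(\pi^\mu)=q_x^{n(\la)}f[\mu]$ if $\mu\prec\la$, and
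zero otherwise. Multiply by $t^{|a|}$ and sum over $a$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
The left hand side of \eqref{locid} is the value at $g$ of the function
$w=B_{z_n}\cdots B_{z_1}\phi_x$. Both $w$ and $W_z$ lie in $\W_x$, and the
last row of $g$ is integral. So it suffices to compare them at $\pi^\la$
for a partition $\la$. Applying Lemma~\ref{strip} $n$ times, and then
\eqref{tableau} and Lemma~\ref{shintani}, we get
$$w[\la]=\sum_{0=\la^0\prec\la^1\prec\dots\prec\la^n=\la}\ \prod_{i=1}^n
z_i^{|\la^i|-|\la^{i-1}|}=\ch_\la(z)=W_z[\la].$$
This proves Proposition~\ref{local}, and with it Theorem~\ref{main}.\qed

\begin{rem}
The first cancellation occurs for $n=2$ and $\la=(1,1)$. The lattices
$\La_0$ that contribute to \eqref{locid} correspond to the matrices
$h=\left(\begin{smallmatrix}\pi&c\\0&\pi\end{smallmatrix}\right)$ with
$c\in k_x$. For $c=0$ the quotient $\La(\pi^\la)/\La_0$ is $k_x^2$, where
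$L_E$ takes the value $z_1^2+(q_x+1)z_1z_2+z_2^2$. For $c\ne0$ the quotient
is $\OO_x/\pi^2$, where $L_E$ takes the value $z_1^2+z_1z_2+z_2^2$. The
character sums to $-1$ over $c\ne0$. The total is $q_xz_1z_2$, which is
$W_z(\pi^\la)$.\qed
\end{rem}

\end{document}
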